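# Quantum Knizhnik–Zamolodchikov equation at arbitrary level, integer Razumov–Stroganov sum rules and affine orbital varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every nilpotent orbit of every simple Lie algebra, we show that the extended Joseph polynomials are entries of a polynomial solution of the rational quantum Knizhnik–Zamolodchikov ($q$KZ) equation whose level is a free parameter. The remaining entries are multidegrees of subvarieties of the loop algebra. When the step of the equation vanishes, the solution is the ground state of an integrable Markov process. Its homogeneous entries are degrees of varieties, and they obey a sum rule which is an explicit product for all orbits of $\mathfrak{sl}_N$. The Joseph polynomials can solve the equation on their own only at a zero of this sum rule. For $\mathfrak{sl}_N$ they do so exactly for the orbits $U^k=0$ at level 1.

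## 1. Introduction

Two integrable loop models are known for the integers in their ground states. For the $O(1)$ loop model these integers count alternating sign matrices, as conjectured in [1,2] and proved in [3]. For the crossing loop model they are degrees of algebraic varieties, as observed by de Gier and Nienhuis [4] and established in [5,6].

Di Francesco and Zinn-Justin [7] sought higher rank analogues through the level 1 $q$KZ equation for $U_q(\widehat{\mathfrak{sl}}_k)$. In their solution, probability and geometry occur at different values of $q$. At $q=-e^{i\pi/(k+1)}$ it is a ground state with a product sum rule, but its entries are not integers for $k>2$. At $q=-1$ its entries are the multidegrees of the orbital varieties of $U^k=0$, but it is no longer a ground state.

The construction also requires a special orbit. The exchange relations hold for all orbital varieties [8], but the affine equation that completes the $q$KZ system has been available only for particular families. These are square-zero matrices in classical types [8] and the level 1 families of type A in [9,10].

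We remove both restrictions by passing to the loop algebra and imposing conditions on the *characteristic polynomial*. The resulting schemes have the orbital varieties among their components (Theorem 3). Their multidegrees solve the $q$KZ equation at every level (Theorem 1), and their degrees form the ground state of a Markov process (Theorem 2). The de Gier–Nienhuis phenomenon therefore occurs for every nilpotent orbit in every Lie type. For $\mathfrak{sl}_N$ we determine the states, the partition function and the spectral gap (Theorem 4). Finally we explain what singles out the orbits and the level of [7] (Theorem 5).

Several ingredients are borrowed. Cutting and sweeping is Hotta's construction [11], which Knutson and Zinn-Justin [6] applied to periodic matrices for the crossing loop model. Affine Springer theory is due to Kazhdan and Lusztig [12,13], and we rely on a flatness theorem of Bouthier, Kazhdan and Varshavsky [14]. We treat only the rational equation, and we do not settle the question of what the numbers $A_n^{(k)}$ of [7] count.

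## 2. Affine orbital varieties and their $R$-matrices

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$, Weyl group $W$, highest root $\theta$ and simply connected group $G$. Put $F=\mathbb C((t))$ and
$$\hat{\mathfrak n}=\mathfrak n\oplus t\,\mathfrak g[[t]].$$
The Iwahori subgroup $I\subset G(F)$ acts on $\hat{\mathfrak n}$ by conjugation.

We regard the affine simple roots $\alpha_1,\dots,\alpha_r$ and $\alpha_0=\delta-\theta$ as functions of $w\in\mathfrak h$ and of a parameter $\delta$. Let $x_i$ be the coordinate of $\hat{\mathfrak n}$ along $\alpha_i$. The hyperplane $\mathfrak u_i=\{x_i=0\}$ is stable under the minimal parahoric subgroup $P_i$, and $P_i/I=\mathbb P^1$.

Choose homogeneous generators $c_1,\dots,c_r$ of $\mathbb C[\mathfrak g]^G$, of degrees $d_1\le\dots\le d_r=h$. For $M\in\hat{\mathfrak n}$ write $c_l(M)=\sum_{j\ge1}c_{l,j}(M)t^j$. This defines
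$$\chi:\hat{\mathfrak n}\longrightarrow\mathfrak c=(t\,\mathbb C[[t]])^r .$$
The map $\chi$ is equivariant for the torus $\mathbf T$ generated by the Cartan subgroup, the rescaling of $M$ and the rescaling of $t$. The space $t^j\mathfrak g_\alpha$ has weight $a+\alpha+j\delta$, and the direction $c_{l,j}$ has weight $d_la+j\delta$.

All our varieties are defined by equations in finitely many coordinates. Dimensions, cycles and multidegrees are computed in a large finite-dimensional quotient. When a parahoric subgroup with nilradical $\mathfrak u$ must act, we use the quotient by $t^{m+1}\mathfrak u$ with $m$ large.

By [14, Theorem 3.4.7], the invariants define a flat map
$$(\mathfrak b\oplus t\mathfrak g[[t]])/t^{m+1}\mathfrak g[[t]]\longrightarrow(\mathbb C[t]/t^{m+1})^r$$
for every $m$. As a set, its zero fibre lies in $\hat{\mathfrak n}$, where it has codimension $rm$. The homogeneous polynomials $c_{l,j}$, $1\le j\le m$, thus form a regular sequence, and **$\chi$ is flat at every truncation.**

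Fix an irreducible, closed, $\mathbf T$-stable subvariety $S\subset\mathfrak c$ of finite codimension $d>0$. Let $X=\chi^{-1}(S)$ as a scheme, and write
$$[X]=\sum_{\pi\in\Pi}v_\pi\,[Z_\pi]. \tag{2.1}$$
We call the components $Z_\pi$ *affine orbital varieties*. By flatness each has codimension $d$ and dominates $S$. Each is stable under the connected groups $I$ and $\mathbf T$.

Consider the divisor $D=P_i\times_I\mathfrak u_i=\mathbb P^1\times\mathfrak u_i$ in $P_i\times_I\hat{\mathfrak n}$, with its projection $p:D\to\mathfrak u_i$. For a component $Z$ set
$$\Theta_i[Z]=p_*\big(D\cdot[P_i\times_IZ]\big). \tag{2.2}$$
The set $X\cap\mathfrak u_i$ is $P_i$-stable, and there are two cases.

If $Z\subset\mathfrak u_i$, then $Z$ is a component of $X\cap\mathfrak u_i$, so it is $P_i$-stable. The normal bundle of $D$ has degree $-2$ on $\mathbb P^1$, so $\Theta_i[Z]=-2[Z]$.

If $Z=Z_{\pi'}\not\subset\mathfrak u_i$, then (2.2) cuts $Z$ by $x_i=0$ and sweeps the result by $P_i$. For a component $Y$ of the cut, either $P_iY=Y$ and $Y$ contributes zero, or $P_iY$ has one more dimension and is a component of $X$. Hence
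$$\Theta_i[Z_{\pi'}]=\sum_{Z_\pi\subset\mathfrak u_i}C_{i,\pi,\pi'}[Z_\pi],\qquad C_{i,\pi,\pi'}\in\mathbb Z_{\ge0}.$$

Let $e_i$ be the transpose of $2+\Theta_i$, acting on vectors $|\pi\rangle$. Thus:

**(P1)** $e_i|\pi\rangle=2|\pi\rangle$ if $Z_\pi\not\subset\mathfrak u_i$.

**(P2)** $e_i|\pi\rangle=\sum_{Z_{\pi'}\not\subset\mathfrak u_i}C_{i,\pi,\pi'}|\pi'\rangle$ if $Z_\pi\subset\mathfrak u_i$.

These nonnegative integer matrices have three further properties.

**(P3)** The $e_i-1$, $0\le i\le r$, satisfy the Coxeter relations of the affine Weyl group.

**(P4)** The covector $v=(v_\pi)$ satisfies $v\,e_i=2v$ for all $i$.

**(P5)** The matrix $e_0+\dots+e_r$ is irreducible.

*Proof of (P3).* Properties (P1) and (P2) give $e_i^2=2e_i$, which suffices for $r=1$. For $r\ge2$ and $i\ne j$, let $P$ be generated by $P_i$ and $P_j$. Denote its nilradical by $\mathfrak u$, its Levi factor by $L$, and the flag variety of $L$ by $\mathcal B_L$.

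We have $P\times_I\hat{\mathfrak n}=T^*\mathcal B_L\times\mathfrak u$. Since $\chi$ is $P$-invariant, the subset $P\times_IX$ is a union of fibres of the Springer map of $L$. The top homology of the Steinberg variety of $L$, which is the group algebra of its Weyl group [15, Theorem 3.4.1], therefore acts by convolution on the top Borel–Moore homology of $P\times_IX$. The latter has the components of $X$ as a basis.

The $i$-th simple reflection is represented by the diagonal plus the conormal bundle of the set of pairs of flags on a common line of type $i$. Convolution with this conormal bundle is (2.2). So $1+\Theta_i$ and $1+\Theta_j$ satisfy the braid relation. ∎

*Proof of (P4).* Extend $\chi$ to a flat map $\tilde\chi$ on $P_i\times_I\hat{\mathfrak n}$. Its restriction to $D$ is $\chi|_{\mathfrak u_i}\circ p$. Functoriality of refined Gysin maps [16, §6.6] gives
$$\Theta_i[X]=p_*\big(D\cdot\tilde\chi^*[S]\big)=p_*p^*(\chi|_{\mathfrak u_i})^![S]=0 .$$
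This holds in the Chow group of $X\cap\mathfrak u_i$ in dimension $\dim X$, which is freely generated by the $Z_\pi\subset\mathfrak u_i$. ∎

*Proof of (P5).* Let $\Pi'\subset\Pi$ be nonempty and such that $\pi'\in\Pi'$ and $C_{i,\pi,\pi'}>0$ imply $\pi\in\Pi'$. Let $X'$ be the union of the corresponding components. We must show that $\Pi'=\Pi$. The two cases following (2.2) give
$$M\in X'\cap\mathfrak u_i\ \Longrightarrow\ P_iM\subset X'. \tag{2.3}$$

We first show, following the connectedness argument of [12], that $X'$ contains every $M'=g^{-1}M\in\hat{\mathfrak n}$ with $M\in X'$ and $g\in G(F)$. By the Bruhat decomposition we may assume that $g$ represents an element $y$ of the affine Weyl group. If $y=s_iy'$ with $y'$ shorter, then $y^{-1}\alpha_i<0$, which forces $x_i(M)=0$. By (2.3) we may replace $M$ by $s_i^{-1}M$ and $y$ by $y'$. Induction on the length proves the claim.

Now take components $Z\subset X'$ and $Z'\subset X$, and let $m$ be such that $S$ and all components are defined modulo $t^{m+1}$. Let $\nu$ be the minimal valuation of the discriminant on $S$. It is finite because the high coefficients are unconstrained.

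Both components dominate $S$ at every truncation. We can therefore find $M\in Z$, and $M'\in Z'$ on no other component, such that both discriminants have valuation $\nu$ and
$$\chi(M)\equiv\chi(M')\pmod{t^{2\nu+m+1}}.$$
The discriminant is proportional to the Gram determinant of the gradients of the $c_l$. Some maximal minor of their Jacobian at $M$ thus has valuation at most $\nu$. By Hensel's lemma we can change $M$ by an element of $t^{m+1}\mathfrak g[[t]]$ so that $\chi(M)=\chi(M')$.

Regular semisimple elements of $\mathfrak g(F)$ with equal invariants are conjugate under $G(F)$, because tori over $F$ have trivial $H^1$. Hence $M'\in X'$, and so $Z'\subset X'$. ∎

By (P3), the matrices
$$\check R_i(u)=\frac{a-u+u\,e_i}{a+u} \tag{2.4}$$
are the standard rational $R$-matrices of a representation of the affine Weyl group. They satisfy unitarity and the Yang–Baxter equations of the root system [8,17].

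## 3. The quantum Knizhnik–Zamolodchikov equation

Let $\Psi_\pi(w;a,\delta)$ be the $\mathbf T$-multidegree of $Z_\pi$ in $\hat{\mathfrak n}$, and put $\Psi=\sum_\pi\Psi_\pi|\pi\rangle$. Each entry is a nonempty sum of products of $d$ weights of $\hat{\mathfrak n}$.

Let $\tau_i$ be the reflection acting on polynomials. It fixes $a$ and $\delta$ and sends $\mu\in\mathfrak h^*$ to $\mu-\mu(\alpha_i^\vee)\alpha_i$, where $\alpha_0^\vee=-\theta^\vee$. Define
$$\partial_i=\frac{1-\tau_i}{\alpha_i},\qquad \mathsf s_i=\tau_i-a\partial_i=1-(a+\alpha_i)\partial_i. \tag{3.1}$$
The $\mathsf s_i$ satisfy the Coxeter relations: they come from the polynomial representation of the degenerate double affine Hecke algebra [17].

**Theorem 1.** *For $0\le i\le r$, identically in $w$, $a$ and $\delta$,*
$$\tau_i\Psi=\check R_i(\alpha_i)\Psi,\qquad\text{or equivalently}\qquad \mathsf s_i\Psi=(e_i-1)\Psi. \tag{3.2}$$

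*Proof.* Both forms say that $\Theta_i[Z_\pi]$ has multidegree $-(a+\alpha_i)\partial_i\Psi_\pi$.

If $Z_\pi\subset\mathfrak u_i$, then $\Psi_\pi=(a+\alpha_i)f$, where $f$ is the multidegree in $\mathfrak u_i$. Since $Z_\pi$ is $P_i$-stable, $\tau_if=f$. Hence $-(a+\alpha_i)\partial_i\Psi_\pi=-2\Psi_\pi$.

Otherwise the cut of $Z_\pi$ has multidegree $\Psi_\pi$ in $\mathfrak u_i$. Localization at the two fixed points of $P_i/I$ shows that its sweep has multidegree
$$\frac{\Psi_\pi}{-\alpha_i}+\frac{\tau_i\Psi_\pi}{\alpha_i}=-\partial_i\Psi_\pi$$
in $\mathfrak u_i$. The inclusion into $\hat{\mathfrak n}$ multiplies this by $a+\alpha_i$. ∎

To obtain a difference equation, let $\xi$ be a dominant element of the coroot lattice. Write the translation $f(w)\mapsto f(w+\delta\xi)$ as a reduced word $\tau_{i_1}\cdots\tau_{i_n}$. The roots $\beta_j=\tau_{i_1}\cdots\tau_{i_{j-1}}\alpha_{i_j}$ run through
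$$\alpha+b\delta,\qquad \alpha>0,\quad 0\le b<\alpha(\xi). \tag{3.3}$$
Iterating (3.2) gives the $q$KZ equation
$$\Psi(w+\delta\xi)=\mathcal S_\xi(w)\Psi(w),\qquad \mathcal S_\xi=\check R_{i_n}(\beta_n)\cdots\check R_{i_1}(\beta_1). \tag{3.4}$$
The step $\delta$ is arbitrary. In the conventions of [7], level $l$ corresponds to $\delta=-(k+l)a$.

## 4. Ground states and sum rules

Let $n_i^\vee$ be the dual Kac labels, defined by $n_0^\vee=1$ and $\sum_in_i^\vee\alpha_i^\vee=0$. Their sum is the dual Coxeter number $h^\vee$. Our Hamiltonian is
$$H=\sum_{i=0}^r n_i^\vee e_i .$$
By (P4), conjugating $\frac12H-h^\vee$ by $\operatorname{diag}(v)$ gives the generator of a Markov process on $\Pi$. For each $i$ with $Z_\pi\subset\mathfrak u_i$, the state $\pi$ is left at rate $n_i^\vee$, and the new state is $\pi'$ with probability $C_{i,\pi,\pi'}v_{\pi'}/(2v_\pi)$.

**Theorem 2.** *The Perron–Frobenius eigenvector of $H$ is $\Psi_{\rm Hom}=\sum_\pi\deg Z_\pi\,|\pi\rangle$, with eigenvalue $2h^\vee$. The weighted sum*
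$$v\cdot\Psi(w;a,\delta)=\mathcal Z(a,\delta) \tag{4.1}$$
*is independent of $w$ and equals the multidegree of $S$ in $\mathfrak c$. The unique stationary law of the process is*
$$\operatorname{Prob}(\pi)=\frac{v_\pi\deg Z_\pi}{\mathcal Z(1,0)}.$$
*If $S=\{\operatorname{val}c_l\ge\kappa_l,\ 1\le l\le r\}$, then*
$$\mathcal Z(a,\delta)=\prod_{l=1}^r\prod_{j=1}^{\kappa_l-1}(d_la+j\delta),\qquad v\cdot\Psi_{\rm Hom}=\prod_{l=1}^r d_l^{\,\kappa_l-1}. \tag{4.2}$$

*Proof.* Set $a=1$ and $\delta=0$, so that $\Psi(0)=\Psi_{\rm Hom}$. At $w=0$ the divided difference $\partial_i$ becomes the derivative along $\alpha_i^\vee$. Theorem 1 gives
$$(H-2h^\vee)\Psi(0)=-\sum_i n_i^\vee\, d\Psi_0(\alpha_i^\vee)=-d\Psi_0\Big(\sum_i n_i^\vee\alpha_i^\vee\Big)=0,$$
where $d\Psi_0$ is the differential at $w=0$. The eigenvector is positive, and $H$ is nonnegative and irreducible by (P5). It is therefore the Perron–Frobenius eigenvector, which also gives the stationary law.

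By (2.1), $v\cdot\Psi$ is the equivariant class of the flat pullback $\chi^*[S]$. Since $\chi$ is an equivariant map between vector spaces, $\chi^*$ is the identity on the equivariant cohomology of a point. This proves (4.1). The multidegree of a coordinate subspace is the product of its normal weights, which gives (4.2). ∎

The inhomogeneous vector is a ground state too. Keep $a=1$ and $\delta=0$, and take $w$ real with $0<\alpha(w)<1$ for all positive roots. The $\mathcal S_\xi(w)$ then commute by the Yang–Baxter equations. They are nonnegative by (2.4) and (3.3), and they fix both $v$ and the positive vector $\Psi(w)$. For $\xi\neq0$ the reduced word contains every index, so $\mathcal S_\xi(w)$ is irreducible by (P5).

As an example, take $S=\{c_{r,1}=0\}$. The polynomial $c_{r,1}$ has degree $h$ and weight $ha+\delta$, and $\delta=\sum n_i\alpha_i$ has height $h$. So $c_{r,1}$ is proportional to $\prod_i x_i^{n_i}$. The states are the nodes of the affine Dynkin diagram, $v$ is the vector of Kac labels, and (4.1) reads
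$$\sum_i n_i(a+\alpha_i)=ha+\delta .$$

## 5. Nilpotent orbits and extended Joseph polynomials

Let $\mathcal O\subset\mathfrak g$ be a nilpotent orbit. We exclude the regular orbit, whose only Joseph polynomial is 1. The orbital varieties $V$ are the closures of the components of $\mathcal O\cap\mathfrak n$. They have codimension $d=\dim\mathfrak n-\frac12\dim\mathcal O$ in $\mathfrak n$ [18], and their multidegrees $J_V(w;a)$ are the extended Joseph polynomials of [7].

Fix $m\ge d$. Let $S_{\mathcal O}\subset\mathfrak c$ be the preimage of the closure of $\chi(\mathcal O+t\mathfrak g[[t]])$ modulo $t^{m+1}$. It is irreducible and $\mathbf T$-stable.

**Theorem 3.** *The variety $S_{\mathcal O}$ has codimension $d$, and each $V+t\mathfrak g[[t]]$ is a component of $\chi^{-1}(S_{\mathcal O})$. Hence the $J_V$ are entries of the solution of Theorem 1, and the degrees $\deg V$ are entries of the ground state of Theorem 2.*

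The codimension statement is due to Yun [19]. We include a short proof.

*Proof.* For $M\in\mathfrak g$ let $\omega_M$ be the skew form $(y,y')\mapsto(M,[y,y'])$. By Kostant's identity [20], $dc_1\wedge\dots\wedge dc_r$ is a constant multiple of the Hodge dual of $\omega_M^{\wedge\dim\mathfrak n}$.

Let $e\in\mathcal O$ and $M\in e+t\mathfrak g[[t]]$. The form $\omega_e$ has rank $2(\dim\mathfrak n-d)$, so all maximal minors of the Jacobian of the $c_l$ at $M$ are divisible by $t^d$. Its elementary divisors $t^{\nu_l}$ therefore satisfy $\sum\nu_l\ge d$. The differential of the truncated map $\chi$ on $e+t\mathfrak g[[t]]$ has corank $\sum_l\min(\nu_l,m)\ge d$. By generic smoothness, $\operatorname{codim}S_{\mathcal O}\ge d$.

On the other hand, $\chi^{-1}(S_{\mathcal O})$ contains the irreducible set $V+t\mathfrak g[[t]]$, which has codimension $d$. Flatness forces equality and makes this set a component. ∎

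We shall use the following classical facts [11,18,21]. The ordinary Joseph polynomials $J_V(w;0)$ form a basis of an irreducible $W$-module $E_{\mathcal O}$, which occurs exactly once among polynomials of degree at most $d$. For $\mathfrak{sl}_N$ and Jordan type $\lambda$, it is the Specht module. This is spanned by the products of Vandermonde determinants on disjoint sets of variables whose sizes are the column lengths of $\lambda$.

## 6. The case of $\mathfrak{sl}_N$: a process on words

Let $\mathcal O$ have Jordan blocks $\lambda_1\ge\dots\ge\lambda_n$, with $n\ge2$. Index the invariants by their degrees, so that $c_i$ is the sum of the principal $i\times i$ minors. Put
$$\kappa_i=\min\{j:\lambda_1+\dots+\lambda_j\ge i\}.$$
For a word $\pi=\pi_1\cdots\pi_N$ in which each letter $b$ occurs $\lambda_b$ times, define the linear space
$$Y_\pi=\{M\in\hat{\mathfrak n}:\ M_{ij}=0\text{ whenever }\pi_i<\pi_j\}.$$

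**Theorem 4.** *We have $S_{\mathcal O}=\{\operatorname{val}c_i\ge\kappa_i\}$, so that*
$$v\cdot\Psi=\prod_{i=2}^N\prod_{j=1}^{\kappa_i-1}(ia+j\delta). \tag{6.1}$$
*The affine orbital varieties are the $Z_\pi=\overline{I\cdot Y_\pi}$. They are distinct, and their multidegrees are linearly independent.*

*The process has the same eigenvalues as the symmetric exclusion process that exchanges cyclically adjacent letters at rate $\frac12$. In particular its spectral gap is $1-\cos(2\pi/N)$.*

*Proof.* Let $e$ be in Jordan form. A term of $c_i(e+tM)$ that uses $j$ entries of $tM$ covers $i$ indices by $j$ strings, each inside one Jordan block. Hence $j\ge\kappa_i$, and $S_{\mathcal O}$ lies in the stated linear space. That space has codimension $\sum_i(\kappa_i-1)=\sum_b(b-1)\lambda_b=d$, so the two coincide.

An element of $Y_\pi$ is block triangular, with characteristic polynomial $\prod_b(y^{\lambda_b}+O(t))$. Thus $Y_\pi\subset X$.

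Conversely, on a dense open subset of $S_{\mathcal O}$ the Newton polygon has slopes $1/\lambda_b$ and its residual polynomials are separable. There the characteristic polynomial splits over $F$ into factors of degrees $\lambda_b$. So $M$ preserves a flag of $F$-subspaces whose quotients have these dimensions, in any prescribed order. By the Iwasawa decomposition an element of $I$ moves this flag to a coordinate flag, which means that $M$ lies in some $I\cdot Y_\pi$.

Every component dominates $S_{\mathcal O}$. The irreducible sets $\overline{I\cdot Y_\pi}$ therefore cover $X$, and
$$|\Pi|\le N!\Big/\prod_b\lambda_b! . \tag{6.2}$$

Let $\mathcal H$ be the span of the entries of $\Psi$ at $a=0$, $\delta=1$. By Theorem 1 it is stable under all $\tau_i$. It is thus stable under lattice translations and under their logarithms, which are derivatives. By Theorem 3 it contains the Specht module.

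The derivatives of the Specht polynomials span a graded copy of the permutation module on words [22], whose dimension is the right side of (6.2). Hence $\mathcal H$ is this space, equality holds in (6.2), and the entries of $\Psi$ are independent.

It follows that $e_i-1$ is, up to transposition, the matrix of $\tau_i$ on $\mathcal H$. These operators preserve the degree filtration. On the associated graded space they act as the cyclically adjacent transpositions, which identifies the eigenvalues. By the theorem of Caputo, Liggett and Richthammer [23], the gap is that of a single random walk on the cycle. ∎

The count of components agrees with the one found for affine Springer fibres by Kivinen and Tsai [24].

Two features of the process can be read from $Y_\pi$. First, $Z_\pi\subset\mathfrak u_i$ exactly when $\pi_i<\pi_{i+1}$, with indices modulo $N$, so moves take place at cyclic ascents. Second, conjugation by the periodic shift matrix rotates words. With $\sigma\pi=\pi_N\pi_1\cdots\pi_{N-1}$ this gives
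$$\Psi_{\sigma\pi}(w_1,\dots,w_N)=\Psi_\pi(w_2,\dots,w_N,w_1-\delta).$$

For $\lambda=(1,1,1)$ there are six states. The rotations of $123$ have degree 1 and multiplicity 2. The rotations of $321$ have degree 4 and multiplicity 1. The sum rule is $(2a+\delta)(3a+\delta)(3a+2\delta)$, and the stationary probabilities are $1/9$ and $2/9$.

For the rectangular shapes $\lambda=(k^n)$ of [7] we obtain an identity between positive integers in every rank:
$$\sum_\pi v_\pi\deg Z_\pi=\prod_{j=1}^{n-1}\frac{(kn)!}{(kj)!}.$$
In this case (6.1) contains the factor $(k+1)a+\delta$, which vanishes at level 1.

## 7. Return to level one

Let $\mathfrak g$ be arbitrary again, and give $a\ne0$ and $\delta$ numerical values. Degrees now refer to $w$.

The span $J$ of the extended Joseph polynomials of $\mathcal O$ is stable under $\mathsf s_1,\dots,\mathsf s_r$, since cutting and sweeping for $i\geq1$ stay inside $\overline{\mathcal O}+t\mathfrak g[[t]]$. Taking leading terms identifies $J$ with $E_{\mathcal O}$. The $J_V$ satisfy a closed system of the form (3.2) exactly when $J$ is also stable under $\mathsf s_0$.

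For a root $\beta$ write $\partial_\beta=(1-\tau_\beta)/\beta$. Let $\nabla_\xi$ be the derivative along $\xi\in\mathfrak h$, and introduce the Dunkl operators
$$D_\xi=\delta\,\nabla_\xi+a\sum_{\alpha>0}\alpha(\xi)\,\partial_\alpha .$$
The condition $D_\xi E_{\mathcal O}=0$ for all $\xi$ is the Knizhnik–Zamolodchikov equation for the ordinary Joseph polynomials.

**Theorem 5.** *The following are equivalent:*

*(i) $\mathsf s_0J\subset J$;*

*(ii) $D_\xi E_{\mathcal O}=0$ for all $\xi\in\mathfrak h$.*

*They imply $\mathcal Z(a,\delta)=0$. For $\mathfrak{sl}_N$ they hold if and only if $\overline{\mathcal O}=\{U^k=0\}$ and $\delta=-(k+1)a$ for some $k<N$.*

*Proof.* Let $T_\xi$ be the product of the $\mathsf s_i$ representing translation by $\xi$. Since $\mathsf s_i=(1+a\partial_i)\tau_i$, for dominant $\xi$ we have
$$T_\xi f=(1+a\partial_{\beta_1})\cdots(1+a\partial_{\beta_n})\,f(w+\delta\xi).$$
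By (3.3), $T_\xi-1$ lowers the degree and has leading term $D_\xi$. The commuting operators $L_\xi=\log T_\xi$ extend linearly to all $\xi\in\mathfrak h$, with the same leading terms.

*(i) implies (ii).* The translations act unipotently on $J$. Their common fixed space is nonzero and $W$-stable, so it is all of $J$. Taking leading terms gives (ii).

*(i) implies $\mathcal Z=0$.* Put $\mathsf H=\sum n_i^\vee(1+\mathsf s_i)$, so that $\mathsf H\Psi=H\Psi$. Theorem 2 and the Perron–Frobenius theorem give
$$\lim_{n\to\infty}\Big(\frac{1+\mathsf H}{1+2h^\vee}\Big)^nJ_V=\frac{\deg V}{\mathcal Z(1,0)}\,\mathcal Z(a,\delta).$$
This constant belongs to $J$. Nonzero elements of $J$ have degree $d>0$, so it vanishes.

*(ii) implies (i).* We use Cherednik's passage from the trigonometric to the rational algebra [17] and derive the part we need. Let $\mu_b$ and $\xi_b$ be dual bases of $\mathfrak h^*$ and $\mathfrak h$. On homogeneous polynomials of degree $j$,
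$$\sum_b\mu_bD_{\xi_b}=j\delta+a\sum_{\alpha>0}(1-\tau_\alpha). \tag{7.1}$$
Since $E_{\mathcal O}$ is nontrivial, (ii) forces $\delta\ne0$.

For multiplication by $\mu\in\mathfrak h^*$ we have $\mathsf s_i\mu=(\tau_i\mu)\mathsf s_i-a\mu(\alpha_i^\vee)$. Iterate this along a reduced word, using (3.3) and $\mathsf s_{\alpha+b\delta}=T_{\alpha^\vee}^b\mathsf s_\alpha$. For dominant $\xi$ the result is
$$[T_\xi,\mu]=\delta\mu(\xi)T_\xi+a\sum_{\alpha>0}\mu(\alpha^\vee)\frac{T_\xi-T_{s_\alpha\xi}}{T_{\alpha^\vee}-1}\,\mathsf s_\alpha. \tag{7.2}$$
Define
$$\tilde\mu=\mu-a\sum_{\alpha>0}\mu(\alpha^\vee)\,g(L_{\alpha^\vee})\,\mathsf s_\alpha,\qquad g(u)=\frac1{e^u-1}-\frac1u .$$
Because $g+\frac12$ is odd, the relation for $\mathsf s_i\mu$ shows that $\mu\mapsto\tilde\mu$ is $W$-equivariant.

Replace $\xi$ by $n\xi$ in (7.2). On any given polynomial both sides are polynomial in $n$, and their linear terms give
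$$[L_\xi,\tilde\mu]=\delta\mu(\xi)+a\sum_{\alpha>0}\mu(\alpha^\vee)\alpha(\xi)\,\mathsf s_\alpha .$$
It follows that
$$\mathcal E=\sum_b\tilde\mu_bL_{\xi_b}+a\sum_{\alpha>0}(\mathsf s_\alpha-1)$$
commutes with $W$ and satisfies $[L_\xi,\mathcal E]=\delta L_\xi$. By (7.1), $\mathcal E$ preserves the degree filtration and multiplies leading terms of degree $j$ by $j\delta$.

Since $E_{\mathcal O}$ occurs once in degree at most $d$, the operator $\mathcal E$ acts on $J$ as $d\delta$. For $f\in J$, a nonzero $L_\xi f$ would have eigenvalue $(d-1)\delta$, and hence degree exactly $d-1$. But its part of that degree vanishes by (ii). So translations act trivially on $J$, and $\mathsf s_0$ acts there as $\mathsf s_\theta$. This proves (i).

*The case of $\mathfrak{sl}_N$.* The answer can be extracted from Dunkl's classification of singular polynomials [25], but a direct argument is short. Let $k=\lambda_1$, and let $\ell_1\ge\dots\ge\ell_k$ be the column lengths of $\lambda$. Write $D_i$ and $\nabla_i$ for the operators in the direction of $w_i$.

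Every $f\in E_{\mathcal O}$ vanishes when $k+1$ variables coincide. At a generic point of such a diagonal, $f$, its permutations and its tangential derivatives all vanish. Only the divided differences within the diagonal contribute to $D_if$, and we get
$$D_if=\big(\delta+(k+1)a\big)\nabla_if\quad\text{on the diagonal.} \tag{7.3}$$

Assume (ii). A Specht polynomial vanishes only to first order on a diagonal formed by two variables from its first column and one from each other column. So (7.3) forces $\delta=-(k+1)a$.

The sum of all transpositions acts on $E_{\mathcal O}$ by the content sum $\sum_b(b-1)\ell_b-d$, where $d=\sum_b\binom{\ell_b}2$. Equation (7.1) then gives $kd=\binom N2-\sum_b(b-1)\ell_b$, which rearranges to
$$\sum_{b<c}(\ell_b-\ell_c)^2=\sum_{b<c}(\ell_b-\ell_c).$$
The column lengths therefore differ by at most one. This says that $\overline{\mathcal O}=\{U^k=0\}$.

Conversely, for these orbits and $\delta=-(k+1)a$, equation (7.3) shows that $D_if$ vanishes whenever $k+1$ variables coincide. By the theorem of Li and Li [26], the ideal of such polynomials is generated by products of Vandermonde determinants on $k$ nearly equal blocks. These generators have degree $d$. Since $D_if$ has degree less than $d$, it is zero. ∎
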